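# Non-orientable regular hypermaps of every hyperbolic type: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Mačaj and Širáň proved that for every hyperbolic type there is a set of primes $p$ of positive density with two properties: $\mathrm{PSL}(2,p)$ is the automorphism group of a non-orientable regular hypermap of that type, and every regular hypermap of that type with this rotation group is inner regular. We give a short proof that treats all types alike and uses no classification of subgroups or generating triples of $\mathrm{PSL}(2,p)$. The reflections come from one $2\times2$ matrix identity, and generation comes from the triangle inequality on a sphere.

## 1. The theorem

A triple $(\ell,m,n)$ of positive integers is *hyperbolic* if $1/\ell+1/m+1/n<1$. A *generating triple* of type $(\ell,m,n)$ in a group consists of generators $r,s,t$ of orders $\ell,m,n$ with $rst=1$.

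We use the standard algebraic description of hypermaps on compact surfaces. A *regular hypermap* $(\Gamma;x,y,z)$ of type $(\ell,m,n)$ is a finite group $\Gamma$, its automorphism group, together with generating involutions $x,y,z$ such that the *rotations*
$$r=yz,\qquad s=zx,\qquad t=xy$$
have orders $\ell,m,n$. The hypermap is *non-orientable* if its *rotation group* $\langle r,s,t\rangle$ is all of $\Gamma$. It is *inner regular* if the rotation group contains an involution that inverts both $r$ and $s$ by conjugation.

**Theorem.** *Let $(\ell,m,n)$ be hyperbolic, and let $N$ be a positive common multiple of $2\ell,2m,2n$. Let $\mathcal S_N$ be the set of primes $p\nmid N$ modulo which*
$$f_N(X)=(X^2+1)\big((X^2+1)^N-1\big)$$
*is a product of linear factors. Then $\mathcal S_N$ has positive Dirichlet density, and the following hold for every $p\in\mathcal S_N$.*

*(i) There is a non-orientable regular hypermap of type $(\ell,m,n)$ with automorphism group $\mathrm{PSL}(2,p)$.*

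*(ii) Every generating triple of type $(\ell,m,n)$ in $\mathrm{PSL}(2,p)$ is the triple of rotations of a non-orientable regular hypermap. In particular, every regular hypermap of this type with rotation group isomorphic to $\mathrm{PSL}(2,p)$ is inner regular.*

This is Theorem 1 of Jones, Mačaj and Širáň [5], with an explicit set of primes.

In [5], part (ii) says that every such hypermap is "non-orientable (equivalently, inner regular)". That wording does not distinguish a non-orientable hypermap $(G;x,y,z)$ from its orientable double cover $(G\times\langle\varepsilon\rangle;x\varepsilon,y\varepsilon,z\varepsilon)$, where $\varepsilon$ has order 2. The convention is necessary, because the two have the same rotations. The remark in Section 4 shows that this is the only ambiguity.

### Previous work

Macbeath [7] and Sah [8] described the generating triples of $\mathrm{PSL}(2,q)$, using Dickson's classification of its subgroups. Singerman [11] showed that every generating pair is inverted by an automorphism. Hall [2] found a quadratic-residue criterion for this automorphism to be inner in type $(2,3,7)$, and Conder, Potočnik and Širáň [1] gave such a criterion for general types. For maps, where one of $\ell,m,n$ is 2, a weaker form of the theorem appears in [4]. Jones [3] studied exact densities for the types $(2,3,n)$.

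To my knowledge, the only earlier proof of the full theorem is that of [5]. It quotes generation and the criterion from [1], and shows by cases that a certain discriminant can be made non-zero. It then reduces from a number field modulo prime ideals, discarding the primes that divide certain norms. When $\ell,m,n$ are all odd, a second family of triples has to be treated as well.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **Generation is proved directly.** We choose eigenvalues in $\mathbb F_p$ that correspond to the angles $\pi/\ell$, $\pi/m$ and $\pi-\pi/n$. Hyperbolicity says exactly that these angles violate the triangle inequality. This forces an element of order $p$, and hence generation. Nothing from [1], [7], [8] or Dickson's classification is needed.
2. **There is no case analysis.** The same choice makes the discriminant non-zero, and odd types need no separate treatment.
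3. **The primes are explicit.** We make each factor of the discriminant a square. One polynomial then serves all types with $2\ell,2m,2n$ dividing $N$, with no norm computations and no further primes to discard.

The factorisation (3) and the resulting criterion are known [1], and we derive what we need of them. The matrix $Z$ in Section 4 is a multiple of Jørgensen's Lie product $AB-BA$. Step 3 of Section 5 is a standard argument; compare [10, Proposition 15].

### Two textbook facts

**Fact A** (Kronecker, Frobenius; see [12]). *Let $f\in\mathbb Z[X]$ be monic, with splitting field $K$. The primes modulo which $f$ is a product of linear factors have Dirichlet density $1/[K:\mathbb Q]$.*

**Fact B** (lifting in coprime characteristic; see [9, §15.5]). *Let $H\le \mathrm{GL}(2,p)$ have order prime to $p$, and let $\iota:\mathbb F_p^\times\to\mathbb C^\times$ be an injective homomorphism. There is a homomorphism $\rho:H\to \mathrm U(2)$ such that, whenever $h\in H$ has eigenvalues $\lambda,\mu\in\mathbb F_p$, the matrix $\rho(h)$ has eigenvalues $\iota(\lambda),\iota(\mu)$.*

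Fact A is the classical density theorem that [5] also uses. Fact B expresses that the Brauer characters of a group of order prime to $p$ are ordinary characters. For completeness, the appendix gives its short proof.

## 2. The primes

By Fact A, $\mathcal S_N$ has positive Dirichlet density, and in particular it is infinite. From now on fix $p\in\mathcal S_N$. It is odd, since $N$ is even.

As $p\nmid N$, there are $N$ distinct $N$-th roots of unity $\omega$ in $\overline{\mathbb F}_p$. The square roots of $-1$ and of each $\omega-1$ are roots of $f_N$, so they lie in $\mathbb F_p$. Hence:

> **(P)** All $N$-th roots of unity $\omega$ lie in $\mathbb F_p$, so $N\mid p-1$. Moreover $-1$ and all the elements $\omega-1$ are squares in $\mathbb F_p$.

## 3. One identity

Let $\alpha,\beta,\gamma\in\mathbb F_p^\times$ with $\alpha^2\ne1$, and put $u=\beta+\beta^{-1}$ and $v=\gamma+\gamma^{-1}$. Consider matrices in $\mathrm{SL}(2,p)$ of the form
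$$A=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}a&b\\c&d\end{pmatrix}.\tag{1}$$
The eigenvalues of $B$ and $AB$ are $\beta^{\pm1}$ and $\gamma^{\pm1}$ exactly when $a+d=u$ and $\alpha a+\alpha^{-1}d=v$, that is, when
$$a=\frac{v-\alpha^{-1}u}{\alpha-\alpha^{-1}},\qquad d=\frac{\alpha u-v}{\alpha-\alpha^{-1}}.\tag{2}$$
In that case $bc=ad-1$ gives
$$\begin{aligned}(\alpha-\alpha^{-1})^2\,bc&=-v^2+(\alpha+\alpha^{-1})uv-u^2-(\alpha-\alpha^{-1})^2\\&=-(v-\alpha\beta-\alpha^{-1}\beta^{-1})(v-\alpha\beta^{-1}-\alpha^{-1}\beta).\end{aligned}$$
Since $v-\lambda-\lambda^{-1}=\gamma^{-1}(\lambda\gamma-1)(\lambda^{-1}\gamma-1)$ for every $\lambda\neq0$, we obtain
$$(\alpha-\alpha^{-1})^2\,bc=-\gamma^{-2}\prod_{j,k\in\{1,-1\}}(\alpha^j\beta^k\gamma-1).\tag{3}$$

## 4. Proof of (ii)

Let $(r,s,t)$ be a generating triple of type $(\ell,m,n)$ in $G=\mathrm{PSL}(2,p)$. Lift $r,s$ to any $A,B\in\mathrm{SL}(2,p)$. Each of $A^\ell$, $B^m$, $(AB)^n$ is $\pm I$, so
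$$A^N=B^N=(AB)^N=I.$$
By (P), the matrices $A,B,AB$ are each diagonalisable over $\mathbb F_p$, and their eigenvalues $\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$ are $N$-th roots of unity. After a change of basis, $A$ and $B$ have the form (1). Here $\alpha^2\ne1$, because $r\ne1$.

We have $bc\ne0$, since otherwise $A$ and $B$ would preserve a common line and $r,s$ would not generate $G$. By (P), the right side of (3) is a product of squares. Hence $bc=\delta^2$ for some $\delta\in\mathbb F_p^\times$. Put
$$Z=\delta^{-1}\begin{pmatrix}0&b\\-c&0\end{pmatrix}\in\mathrm{SL}(2,p).$$
The matrices $Z$, $AZ$ and $ZB$ have trace $0$ and determinant $1$, so each has square $-I$. Their images $z$, $y=rz$ and $x=zs$ are therefore involutions in $G$. They satisfy $yz=r$ and $zx=s$, and so $xy=(rs)^{-1}=t$.

Thus $(G;x,y,z)$ is a regular hypermap with rotations $r,s,t$. It is non-orientable because these rotations generate $G$. Finally, the involution $z\in G$ inverts $r=yz$ and $s=zx$, so any regular hypermap with these rotations is inner regular. ∎

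**Remark.** Let $(\Gamma;x',y',z')$ be any regular hypermap with the same rotations. Both $z$ and $z'$ invert $r$ and $s$, so $\varepsilon=zz'$ centralises $G$. It follows that $(x',y',z')=(x\varepsilon,y\varepsilon,z\varepsilon)$ and $\varepsilon^2=1$. Since $G$ has trivial centre, either $\varepsilon=1$ or $\varepsilon\notin G$. So the hypermap is either the non-orientable one just constructed or its orientable double cover.

## 5. Proof of (i)

By (ii), it suffices to find one generating triple of type $(\ell,m,n)$ in $\mathrm{PSL}(2,p)$.

Fix an injective homomorphism $\iota:\mathbb F_p^\times\to\mathbb C^\times$. Since $N\mid p-1$, we can define $\alpha,\beta,\gamma\in\mathbb F_p^\times$ by
$$\iota(\alpha)=e^{i\pi/\ell},\qquad\iota(\beta)=e^{i\pi/m},\qquad\iota(\gamma)=e^{i(\pi-\pi/n)}.$$
Define $A,B$ by (1) and (2), with $b=1$ and $c=ad-1$.

The ratios of the two eigenvalues of $A$, $B$, $AB$ are $\alpha^2,\beta^2,\gamma^2$, which have orders $\ell,m,n\geq2$. So these matrices are diagonalisable, and the images of $A,B,(AB)^{-1}$ in $\mathrm{PSL}(2,p)$ have orders $\ell,m,n$. It remains to show that $H=\langle A,B\rangle$ is $\mathrm{SL}(2,p)$.

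**Step 1: $H$ preserves no line in $\mathbb F_p^2$.** For $j,k\in\{1,-1\}$ we have $\iota(\alpha^j\beta^k\gamma)=e^{i\phi}$, where
$$\phi=\pi\Big(1+\frac j\ell+\frac km-\frac1n\Big).$$
Hyperbolicity gives $0<\phi<2\pi$, so $\alpha^j\beta^k\gamma\ne1$. By (3), $bc\ne0$. Thus $B$ preserves neither coordinate axis, and these are the only lines preserved by $A$.

**Step 2: $p$ divides $|H|$.** Suppose not, and take $\rho:H\to\mathrm U(2)$ from Fact B.

A matrix $U\in\mathrm U(2)$ with eigenvalues $e^{\pm i\theta}$, where $0\le\theta\le\pi$, satisfies $U+U^*=(2\cos\theta)I$. Hence $\operatorname{Re}\langle Uw,w\rangle=\cos\theta$ for every unit vector $w$. In other words, $U$ moves every point of the unit sphere in $\mathbb C^2=\mathbb R^4$ through spherical distance exactly $\theta$.

So $\rho(A)$, $\rho(B)$ and their product $\rho(AB)$ move every point through distances $\pi/\ell$, $\pi/m$ and $\pi-\pi/n$ respectively. The triangle inequality gives
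$$\pi-\frac\pi n\le\frac\pi\ell+\frac\pi m,$$
which contradicts hyperbolicity.

**Step 3: $H=\mathrm{SL}(2,p)$.** By Step 2, $H$ contains an element $T$ of order $p$. Since $(T-I)^p=0$, it is unipotent and fixes a line $L$. By Step 1, $hL\ne L$ for some $h\in H$. In a basis taken from $L$ and $hL$,
$$T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad hTh^{-1}=\begin{pmatrix}1&0\\\mu&1\end{pmatrix},\qquad\lambda\mu\ne0.$$
Because $\mathbb F_p$ is a prime field, the powers of these two matrices are all the upper and lower unitriangular matrices. These generate $\mathrm{SL}(2,p)$, by row reduction. This proves (i) and completes the proof of the theorem. ∎

## Appendix: proof of Fact B

We use the familiar device of improving an approximate representation by averaging; compare [6]. Choose any map $\sigma:H\to\mathrm{GL}(2,\mathbb Z_p)$ with $\sigma(h)\equiv h\pmod p$, where $\mathbb Z_p$ is the ring of $p$-adic integers. Suppose that $\sigma$ is multiplicative modulo $p^k$, as it is for $k=1$. Since $|H|$ is invertible in $\mathbb Z_p$, we may put
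$$F(g,h)=\sigma(gh)\sigma(h)^{-1},\qquad\sigma'(g)=\frac1{|H|}\sum_{h\in H}F(g,h).$$
Then $F(g,h)\equiv\sigma(g)\equiv\sigma'(g)\pmod{p^k}$. The identity $F(gg',h)=F(g,g'h)F(g',h)$ gives
$$\sigma'(gg')-\sigma'(g)\sigma'(g')=\frac1{|H|}\sum_{h\in H}\big(F(g,g'h)-\sigma'(g)\big)\big(F(g',h)-\sigma'(g')\big)\equiv0\pmod{p^{2k}}.$$
Iterating and passing to the limit, we may assume that $\sigma$ is a homomorphism.

By Hensel's lemma, each $\nu\in\mathbb F_p^\times$ lifts to a unique $(p-1)$-th root of unity $[\nu]\in\mathbb Z_p$. Suppose $h\in H$ has eigenvalues $\lambda,\mu\in\mathbb F_p$. Then $h^{p-1}$ is unipotent and has order prime to $p$, so it equals $I$. The eigenvalues of $\sigma(h)$ are therefore $(p-1)$-th roots of unity, and reduction modulo $p$ shows that they are $[\lambda],[\mu]$.

Cyclotomic polynomials are irreducible over $\mathbb Q$, so $[\nu]\mapsto\iota(\nu)$ extends to an embedding into $\mathbb C$ of the field generated by the $[\nu]$. Extend it to the field obtained by adjoining the finitely many entries of the matrices $\sigma(h)$. This turns $\sigma$ into a complex representation of $H$ with the required eigenvalues. Averaging a Hermitian inner product over $H$ makes it unitary. ∎

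## References

1. M. Conder, P. Potočnik and J. Širáň, Regular hypermaps over projective linear groups, *J. Aust. Math. Soc.* 85 (2008), 155–175.
2. W. Hall, *Automorphisms and coverings of Klein surfaces*, PhD thesis, University of Southampton, 1977.
3. G. A. Jones, Regularity properties of Macbeath–Hurwitz and related maps and surfaces, arXiv:2505.02089 (2025).
4. G. A. Jones, M. Mačaj and J. Širáň, Nonorientable regular maps over linear fractional groups, *Ars Math. Contemp.* 6 (2013), 25–35.
5. G. A. Jones, M. Mačaj and J. Širáň, Non-orientable regular hypermaps of arbitrary hyperbolic type, arXiv:2508.10434 (2025).
6. D. Kazhdan, On ε-representations, *Israel J. Math.* 43 (1982), 315–323.
7. A. M. Macbeath, Generators of the linear fractional groups, *Proc. Sympos. Pure Math.* 12, Amer. Math. Soc., 1969, 14–32.
8. C.-H. Sah, Groups related to compact Riemann surfaces, *Acta Math.* 123 (1969), 13–42.
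9. J.-P. Serre, *Linear Representations of Finite Groups*, Graduate Texts in Mathematics 42, Springer, 1977.
10. J.-P. Serre, Propriétés galoisiennes des points d'ordre fini des courbes elliptiques, *Invent. Math.* 15 (1972), 259–331.
11. D. Singerman, Symmetries of Riemann surfaces with large automorphism group, *Math. Ann.* 210 (1974), 17–32.
12. P. Stevenhagen and H. W. Lenstra, Jr., Chebotarëv and his density theorem, *Math. Intelligencer* 18 (1996), no. 2, 26–37.
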